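\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\z}{\mathfrak z}
\newcommand{\e}{\mathbf e}
\newcommand{\sA}{\mathsf A}
\newcommand{\intp}[1]{\bigl\langle #1\bigr\rangle}

\begin{document}

\title[Weyl invariant $E_8$ Jacobi forms at special points]{Weyl invariant \texorpdfstring{$E_8$}{E8} Jacobi forms at special points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
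Wang proved that nine Jacobi forms of Sakai are algebraically independent, that they generate all Weyl invariant $E_8$ Jacobi forms once modular forms are inverted, and that the forms of each index make up a free module of explicit rank. The known proofs of the independence rest on large calculations with Fourier expansions in eight variables. We give a self-contained proof of the whole theorem which can be checked by hand. We evaluate the forms of index $m$ at points where every invariant form of smaller positive index vanishes by symmetry.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every root system has a bigraded ring of Weyl invariant weak Jacobi forms, the case of rank one going back to Eichler and Zagier \cite{EZ}. On a fixed elliptic curve the invariant theta functions form a polynomial algebra, by the Chevalley type theorem of Looijenga \cite{Lo} and Bernstein--Schwarzman \cite{BS}. Wirthm\"uller \cite{Wi} obtained the same conclusion for Jacobi forms, for all irreducible root systems other than $E_8$. For $E_8$, Sakai \cite{Sa1} wrote down forms $A_1,\dots,A_5$ of weight $4$ and $B_2,B_3,B_4,B_6$ of weight $6$, the subscript being the index. Wang \cite{Wa} showed that the ring for $E_8$ is not a polynomial algebra and established the following substitute, which settles a conjecture from \cite{Sa3}. Here $M_*=\CC[E_4,E_6]$, and $J_t$ is the $M_*$-module of $W(E_8)$-invariant weak Jacobi forms of index $t$.

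\begin{theorem}[{\cite[Theorem 4.1]{Wa}}; see Theorem \ref{th:main}]\label{th:intro}
For every $t\geq 1$ the module $J_t$ is free of rank $r(t)$, where
$$
\sum_{t\geq 0}r(t)x^t=\frac{1}{(1-x)(1-x^2)^2(1-x^3)^2(1-x^4)^2(1-x^5)(1-x^6)}.
$$
Sakai's nine forms are algebraically independent over $M_*$, and
\begin{equation}\label{eq:incl}
\bigoplus_{t\geq 0}J_t\subsetneq \CC(E_4,E_6)[A_1,A_2,A_3,A_4,A_5,B_2,B_3,B_4,B_6].
\end{equation}
\end{theorem}

The difficulty lies in the algebraic independence. Wang derives it from the $q^0$-terms of the coefficients of the Seiberg--Witten curve of the $E$-string, quoted from \cite{Sa1,Sa3}. The coefficient of index $6$ is a combination of all $27$ monomials of that index, divided by $E_4^6\Delta^5$ (see \cite[\S 2.3]{Sa4}). To verify its $q^0$-term one has to expand these monomials in Weyl orbits through $q^5$. Sun and Wang \cite[Lemma 3.2]{SW} gave a second proof: they expand the nine forms through $q^7$ and compute the $q^{14}$-term of a $9\times 9$ Jacobian. We know of no other proof. Sakai's description of the ring by covariants \cite{Sa5} takes the independence from these two sources. The general theorem of Li, Wang and Zhang \cite[Theorem B]{LWZ} gives the freeness and the rank, but not the assertions about Sakai's forms.

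In this paper we prove Theorem \ref{th:intro} without expanding any product of Sakai's forms. There are two steps.
\begin{enumerate}
\item If modularity is dropped, the ring becomes a polynomial algebra whose generators have the same indices as Sakai's forms. So it suffices to show that his one or two forms of index $m$ are \emph{linearly} independent modulo products of functions of smaller index.
\item At certain points $\z=v-\tau w_j/m$, with $w_j$ a fundamental weight, every invariant function of index not divisible by $m$ vanishes. Evaluation at such a point kills all the products at once.
\end{enumerate}
What remains is to see that three $2\times2$ determinants and two single values are not zero. They are short sums of roots of unity.

The first step is an easy generic case of the theorem of \cite{Lo,BS}, and we include its proof. The second is suggested by the points with non-trivial isotropy in Looijenga's space $\mathbb P(1,2,2,3,3,4,4,5,6)$. We construct our points from the subdiagrams which Borel, Friedman and Morgan \cite{BFM} use to classify commuting triples. For $m=2$, Sakai \cite[\S 2.2]{Sa2} had already observed that the forms of odd index vanish at a special point. What we add is the use of such points to prove the independence. No lemma of \cite{Wa} and no result on the Seiberg--Witten curve is needed.

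Definitions are collected in \S\ref{sec:2}. In \S\ref{sec:3} we reduce the theorem to the linear statement, which is proved index by index in \S\ref{sec:4}.

Throughout, $W=W(E_8)$, $\e(x)=e^{2\pi ix}$, $q=\e(\tau)$, $\zeta^\ell=\e((\ell,\z))$, and $\ell^2=(\ell,\ell)$ is the norm of $\ell$. Standard basis vectors are written $\epsilon_i$. The root lattice $\{x\in\ZZ^h:\sum x_i=0\}$ is written $\sA_{h-1}$, to keep it apart from Sakai's forms.

\section{Background: Weyl invariant \texorpdfstring{$E_8$}{E8} Jacobi forms}\label{sec:2}

\subsection{Notations and basic properties}

\begin{definition}
A \emph{theta function} of index $t\geq0$ is a holomorphic function $\varphi=\sum_{n\geq0}\sum_{\ell\in E_8}f(n,\ell)q^n\zeta^\ell$ on $\HH\times(E_8\otimes\CC)$ which is $W$-invariant in $\z$ and satisfies
\begin{equation}\label{eq:ell}
\varphi(\tau,\z+a\tau+b)=\e\bigl(-t(a^2\tau/2+(a,\z))\bigr)\varphi(\tau,\z),\qquad a,b\in E_8.
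\end{equation}
It is a \emph{$W$-invariant weak Jacobi form} of weight $k$ if moreover
$$
\varphi\Bigl(\frac{a\tau+b}{c\tau+d},\frac{\z}{c\tau+d}\Bigr)=(c\tau+d)^k\,\e\Bigl(\frac{tc\,\z^2}{2(c\tau+d)}\Bigr)\varphi(\tau,\z),\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\ZZ).
$$
\end{definition}

Let $\alpha_1,\dots,\alpha_8$ be the simple roots of $E_8$, numbered as in \cite{B}, and let $-\alpha_0$ be the highest root. Then $\sum_{i=0}^8m_i\alpha_i=0$, with the marks $m_i$ of Figure \ref{fig}. The fundamental weights $w_1,\dots,w_8$ form the basis dual to the simple roots, so $(w_j,\alpha_0)=-m_j$. Their norms are $4,8,14,30,20,12,6,2$, in this order. We put $w_0=0$.

\begin{figure}[ht]
\begin{tikzpicture}[x=1.2cm,dot/.style={circle,draw,fill=white,inner sep=2pt,font=\small}]
\draw (0,0)--(7,0) (5,0)--(5,1);
\foreach \pos/\lab/\mrk in {0/0/1,1/8/2,2/7/3,3/6/4,4/5/5,5/4/6,6/3/4,7/1/2}
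  \node[dot,label=below:{$\alpha_{\lab}$}] at (\pos,0) {\mrk};
\node[dot,label=right:{$\alpha_2$}] at (5,1) {3};
\end{tikzpicture}
\caption{The extended diagram and its marks}\label{fig}
\end{figure}

We use two textbook facts.
\begin{enumerate}
\item[(a)] For $t\geq1$, every orbit of $W\ltimes tE_8$ on $E_8$ contains exactly one point of
$$
P_t=\Bigl\{\textstyle\sum_{j=1}^8 x_jw_j: x_j\in\ZZ_{\geq0},\ \sum_{j=1}^8 m_jx_j\leq t\Bigr\}.
$$
This holds because the closed alcove is a fundamental domain for the affine Weyl group \cite[V.3.3 and VI.2.2]{B}. Note that $|P_t|=r(t)$.
\item[(b)] The sums $\orb(w_j)$, $1\leq j\leq 8$, are algebraically independent over $\CC$, where $\orb(\lambda)=\sum_{\ell\in W\lambda}\zeta^\ell$ \cite[VI.3.4]{B}.
\end{enumerate}
The first has the following consequence (compare the proof of \cite[Lemma 4.2]{Wa}).
\begin{enumerate}
\item[(c)] For $\lambda\in P_t$, the shortest vectors of $W\lambda+tE_8$ are those of $W\lambda$.
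\end{enumerate}
Indeed, move a shortest vector by $W$ to a dominant vector $\ell$. The inequality $(\ell+t\alpha_0)^2\geq\ell^2$ says that $\ell\in P_t$, so $\ell=\lambda$.

\subsection{Sakai's forms}

Let $\vartheta(\tau,\z)=\sum_{\ell\in E_8}q^{\ell^2/2}\zeta^\ell$. We need four series in $\tau$, made from the Eisenstein series $E_2$ and the Jacobi theta constants:
\begin{align*}
g_2&=2E_2(2\tau)-E_2(\tau)=1+24q+\cdots,\\
g_3&=\tfrac12\bigl(3E_2(3\tau)-E_2(\tau)\bigr)=1+12q+36q^2+\cdots,\\
h_1&=\tfrac1{16}\vartheta_{10}(\tau/2)^4=q^{1/4}+O(q^{3/4}),\qquad h_2=\vartheta_{01}(2\tau)^4=1+O(q).
\end{align*}
Write $\langle F\rangle$ for the average of $F$ over the shifts $\tau\mapsto\tau+k$, that is, for the part of $F$ with integral powers of $q$. The forms of \cite[Appendix A]{Sa1} (see also \cite[\S 2.2]{Sa4}) are $A_1=\vartheta$, $A_4=\vartheta(\tau,2\z)$ and
\begin{align*}
A_p&=\intp{\vartheta(\tfrac\tau p,\z)}+p^3\vartheta(p\tau,p\z)\qquad(p=2,3,5),\\
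B_p&=\intp{g_p(\tfrac\tau p)\vartheta(\tfrac\tau p,\z)}-p^4g_p(\tau)\vartheta(p\tau,p\z)\qquad(p=2,3),\\
B_4&=\intp{h_1(\tau)\vartheta(\tfrac\tau4,\z)}+h_2(\tau)\bigl(\vartheta(\tau+\tfrac12,2\z)-16\vartheta(4\tau,4\z)\bigr),\\
B_6&=\intp{g_3(\tfrac\tau3)\bigl(\vartheta(\tfrac\tau6,\z)+8\vartheta(\tfrac{2\tau}3,2\z)\bigr)}
-81g_3(\tau)\intp{\vartheta(\tfrac{3\tau}2,3\z)+8\vartheta(6\tau,6\z)}.
\end{align*}
To clear denominators we have multiplied Sakai's $A_p,B_p,B_4,B_6$ by $1+p^3$, $1-p^4$, $-15$, $-720$. This does not affect Theorem \ref{th:intro}. The displayed sums are traces from $\Gamma_0(m)$ to $\SL_2(\ZZ)$, where $m$ is the index, and this is why they are Jacobi forms.

Each of these forms of index $m$ has an expansion
\begin{equation}\label{eq:c}
\sum c(D,\ell)\,q^{(D+\ell^2/2)/m}\zeta^\ell,
\end{equation}
summed over the $D\in\ZZ_{\geq0}$ and $\ell\in E_8$ with $m\mid D+\ell^2/2$. Let $\delta_a=\delta_a(\ell)$ be $1$ if $\ell\in aE_8$ and $0$ otherwise. Since $\vartheta(a^2\tau/m,a\z)=\sum_\ell\delta_a(\ell)q^{\ell^2/2m}\zeta^\ell$, Table \ref{tab} can be read off from the definitions. It contains all the coefficients that we shall use.

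\begin{table}[ht]
\caption{The coefficients $c(D,\ell)$}\label{tab}
\renewcommand\arraystretch{1.3}
\[
\begin{array}{|c|c|c|c|c|}
\hline
 & D=0 & D=1 & D=2 & D=3\\ \hline
A_p & 1+p^3\delta_p & 0 & 0 & \\ \hline
A_4 & \delta_2 & 0 & 0 & \\ \hline
B_2 & 1-16\delta_2 & 24 & & \\ \hline
B_3 & 1-81\delta_3 & 12 & 36 & \\ \hline
B_4 & (-1)^{\ell^2/8}\delta_2-16\delta_4 & 1 & 0 & \\ \hline
B_6 & (1+8\delta_2)(1-81\delta_3) & 0 & 12(1+8\delta_2) & 0\\ \hline
\end{array}
\]
\end{table}

\section{The ring of \texorpdfstring{$W(E_8)$}{W(E8)}-invariant Jacobi forms}\label{sec:3}

Let $K$ be the field of meromorphic functions on the disc $|q|<1$, and let $R_t$ be the $K$-span of the theta functions of index $t$. By \eqref{eq:ell} we have $R_0=K$, and the sum $R=\bigoplus_tR_t$ is direct. It is a graded $K$-algebra. For $m\geq1$ we put
$$
R'_m=\sum_{0<t<m}R_tR_{m-t}\subset R_m .
$$
The following statement contains Theorem \ref{th:intro}.

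\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item Sakai's nine forms are algebraically independent over $K$ and generate $R$.
\item The strict inclusion \eqref{eq:incl} holds.
\item For $t\geq1$ the $M_*$-module $J_t$ is free of rank $r(t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:poly} below, $R$ is a polynomial algebra on generators of indices $1,2,2,3,3,4,4,5,6$. So $\dim_KR_m/R'_m$ is the number of Sakai's forms of index $m$. By Proposition \ref{prop:key} these forms give a basis of $R_m/R'_m$. Hence the nine forms generate $R$, by induction on the index. Their $r(t)$ monomials $F_\mu$ of index $t$ therefore span $R_t$. As $\dim_KR_t=r(t)$, they are a basis, which proves (1).

(2) Let $\varphi\in J_t$ have weight $k$, where $t\geq1$, and write $\varphi=\sum f_\mu F_\mu$ with $f_\mu\in K$. By Lemma \ref{lem:poly} this expression is unique even among those with coefficients meromorphic on $\HH$. Applying $\SL_2(\ZZ)$, we see that $f_\mu$ is modular of weight $k-k_\mu$, where $k_\mu$ is the weight of $F_\mu$. It is also meromorphic at $q=0$, so $f_\mu\in\CC(E_4,E_6)$. The inclusion is strict because $A_1/\Delta$ is not a weak Jacobi form.

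(3) The module $J_t$ is free by Lemma \ref{lem:free}. We have just seen that the $F_\mu$ are a basis of $J_t\otimes_{M_*}\CC(E_4,E_6)$, so the rank is $r(t)$.
\end{proof}

Both lemmas are proved by classical arguments. Write $\varphi\in R_t$, $t\geq1$, as $\sum_\ell\varphi_\ell(q)\zeta^\ell$. Weyl invariance and \eqref{eq:ell} amount to
\begin{equation}\label{eq:orbit}
\varphi_\ell=q^{(\ell^2-\lambda^2)/2t}\varphi_\lambda\qquad(\lambda\in P_t,\ \ell\in W\lambda+tE_8).
\end{equation}

\begin{lemma}\label{lem:poly}
The algebra $R$ is the polynomial algebra over $K$ on
$$
\Theta_j=\sum_{\ell\in Ww_j+m_jE_8}q^{(\ell^2-w_j^2)/2m_j}\zeta^\ell\in R_{m_j},\qquad 0\leq j\leq 8 .
$$
Every $K$-basis of $R_t$ is linearly independent over the field of meromorphic functions on $\HH$.
\end{lemma}

\begin{proof}
By (a) and \eqref{eq:orbit}, the map $\varphi\mapsto(\varphi_\lambda)_{\lambda\in P_t}$ embeds $R_t$ in $K^{r(t)}$. By (c) we have $\Theta_j=\orb(w_j)+O(q)$. By (b), the $r(t)$ monomials of index $t$ in the $\Theta_j$ thus have linearly independent $q^0$-terms. So they are linearly independent over $K$, as one sees by dividing a relation by its lowest power of $q$. Hence they are a basis of $R_t$, and the embedding is onto. For any basis, the square matrix of the coefficients at $\lambda\in P_t$ then has non-zero determinant, which gives the last assertion.
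\end{proof}

\begin{lemma}\label{lem:free}
For $t\geq1$ the $M_*$-module $J_t$ is free.
\end{lemma}

\begin{proof}
We first bound the weight $k$ of a non-zero form $\varphi\in J_t$ from below. Dividing by a power of $\Delta$, we may assume that its $q^0$-term is not zero. By \eqref{eq:orbit} and (c), this term lies in the finite-dimensional span of the $\orb(\lambda)$, $\lambda\in P_t$. Its order of vanishing at $\z=0$ is therefore at most some $d_t$ depending only on $t$. So the Taylor series of $\varphi$ in $\z$ begins in a degree $d\leq d_t$. The coefficients in that degree are modular forms of weight $k+d$, whence $k\geq-d_t$.

Now we argue as in \cite[Theorem 8.4]{EZ}. Lift a homogeneous basis of $J_t/(E_4J_t+E_6J_t)$ to forms $\psi_i$. They generate $J_t$, by induction on the weight. Suppose that $\sum f_i\psi_i=0$ is a non-trivial homogeneous relation of least weight. By the choice of the $\psi_i$ we can write $f_i=E_4a_i+E_6b_i$. Since $E_4$ and $E_6$ have no common zero and do not vanish at $q=0$, the function
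$$
E_6^{-1}\sum a_i\psi_i=-E_4^{-1}\sum b_i\psi_i
$$
lies in $J_t$. Write it as $\sum c_i\psi_i$. Minimality gives $a_i=E_6c_i$ and $b_i=-E_4c_i$. Then all $f_i$ vanish, a contradiction.
\end{proof}

\section{Sakai's forms modulo products}\label{sec:4}

It remains to prove the following statement, which is trivial for $m=1$.

\begin{proposition}\label{prop:key}
For $1\leq m\leq6$, Sakai's forms of index $m$ are linearly independent over $K$ modulo $R'_m$.
\end{proposition}

\subsection{Notations and the vanishing lemma}

Let $2\leq m\leq6$ and $I=\{i: m\nmid m_i\}$. The nodes of Figure \ref{fig} which belong to $I$ form disjoint chains:
$$
\begin{array}{ll}
m=2:\ (0),(7),(5),(2);\qquad & m=3:\ (0,8),(6,5),(3,1);\\
m=4:\ (0,8,7),(5,4,2),(1);\qquad & m=5:\ (0,8,7,6),(2,4,3,1);\\
m=6:\ (0,8,7,6,5),(1,3),(2).\qquad &
\end{array}
$$
Call $v\in E_8\otimes\RR$ \emph{$m$-admissible} if $(v,\alpha_i)=1/h$ for all $i\in I$, where $h-1$ is the number of nodes in the chain of $i$. Such vectors exist, because the $\alpha_i$ with $i\in I$ are linearly independent. If we identify a chain with the roots $\epsilon_1-\epsilon_2,\dots,\epsilon_{h-1}-\epsilon_h$ of $\sA_{h-1}$, the projection of $v$ to its span is
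$$
\rho_h=\tfrac1{2h}(h-1,h-3,\dots,1-h).
$$

\begin{lemma}\label{lem:van}
Let $m_j=m$ and let $v$ be $m$-admissible. If $\varphi\in R_t$ and $m\nmid t$, then $\varphi(\tau,v-\tau w_j/m)=0$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the lattice spanned by the $\alpha_i$, $i\in I$, and put
$$
u=-\frac{w_j}m,\qquad \beta=\sum_{i\in I}\frac{m_i}m\alpha_i=-\sum_{i\notin I}\frac{m_i}m\alpha_i .
$$
Then $(u,\Lambda)\subset\ZZ$. The second expression for $\beta$ shows that $\beta\in E_8$ and $(u,\beta)=1/m$. The first then shows that $\beta$ lies in the dual lattice $\Lambda^*$.

The coordinates of a vector of $\sA_{h-1}^*$ have a common residue in $\frac1h\ZZ/\ZZ$, which determines its class modulo $\sA_{h-1}$. A cyclic shift changes every coordinate of $\rho_h$ by $1/h$ modulo $\ZZ$. Taking a suitable power of this shift on each chain, we find $\sigma$ in the Weyl group of $\Lambda$ with
$$
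\sigma^{-1}v-v\in\beta+\Lambda\subset E_8 .
$$
Hence $b=\sigma v-v\in E_8$. Also $a=\sigma u-u\in E_8$, since $(u,\Lambda)\subset\ZZ$. From $(u+a)^2=u^2$ we get $a^2/2+(a,u)=0$, while
$$
(a,v)=(u,\sigma^{-1}v-v)\equiv(u,\beta)=1/m\pmod\ZZ .
$$
For $\z=v+u\tau$, Weyl invariance and \eqref{eq:ell} now give
\[
\varphi(\tau,\z)=\varphi(\tau,\sigma\z)=\varphi(\tau,\z+a\tau+b)=\e(-t/m)\varphi(\tau,\z).\qedhere
\]
\end{proof}

In the situation of the lemma put $w=w_j$, $s=q^{1/m}$ and $\chi(x)=\e((x,v))$. The $K$-linear map
$$
L_j(\varphi)=q^{w^2/2m}\,\chi(-w)\,\varphi(\tau,v-\tau w/m),\qquad\varphi\in R_m,
$$
takes values in the meromorphic functions on $\HH$, and it vanishes on $R'_m$ by the lemma. So Proposition \ref{prop:key} follows from one non-zero value for $m=5,6$, and from one non-zero $2\times2$ determinant of values for $m=2,3,4$. The choice of $v$ will matter only for $m=4$.

Substituting $\ell=w+x$ in \eqref{eq:c}, we find $L_j(\varphi)=\sum_{N\geq0}a_N(\varphi)s^N$ with
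\begin{equation}\label{eq:aN}
a_N(\varphi)=\sum_{\substack{x\in E_8,\ x^2\leq2N\\ m\,\mid\, N+w^2/2+(x,w)}}c\bigl(N-x^2/2,\;w+x\bigr)\,\chi(x).
\end{equation}
Two observations shorten these sums.
\begin{enumerate}
\item[(i)] If $m\nmid N+w^2/2$, the term $x=0$ is absent. If $m\mid N+w^2/2$, the congruence says that $x$ lies in the lattice $Q_j$ spanned by the eight roots $\alpha_i$, $i\neq j$. Indeed, these roots have product $0$ or $-m$ with $w$. Conversely, if $m\mid(x,w)$, then $x+\frac{(x,w)}m\alpha_0$ is a lattice vector orthogonal to $w$, so it lies in $Q_j$.
\item[(ii)] If $x^2<w^2$, then $\delta_m(w+x)=0$. This is (c) for $w\in P_m$.
\end{enumerate}

\subsection{The case of index 2}

The form $C=B_2-A_2$ has $c(0,\ell)=-24\delta_2$ and $c(1,\ell)=24$. For $j=1$ we have $w^2=4$, so $L_1(A_2)=1+O(s)$ and $L_1(C)=O(s)$.

For $j=8$ we have $w=-\alpha_0$, so $a_0=0$ for both forms. The only roots congruent to $w$ modulo $2E_8$ are $\pm\alpha_0$, and $\chi(\pm\alpha_0)=-1$. Thus $a_1(C)=24-24(-2)=72$, and
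$$
L_1(A_2)L_8(C)-L_1(C)L_8(A_2)=72s+O(s^2)\neq0 .
$$

\subsection{The case of index 3}

The form $C=B_3-A_3$ has $c(0,\ell)=-108\delta_3$, $c(1,\ell)=12$ and $c(2,\ell)=36$. We take $j=7$ and $j=2$, where $w^2=6$ and $8$. By (ii), the terms with $D=0$ do not contribute to $a_N(C)$ for $N\leq2$. With (i) we get
\begin{align*}
L_7(A_3)&=1+O(s),& L_7(C)&=O(s^2),\\
L_2(A_3)&=O(s),& L_2(C)&=(36+12S)s^2+O(s^3),
\end{align*}
where $S$ is the sum of $\chi$ over the roots of $Q_2=\sA_8$. In the coordinates of $\sA_8$, the vector $v=(v_1,\dots,v_9)$ consists of three triples of the shape $(y+\frac13,y,y-\frac13)$. Hence $\sum\e(v_i)=0$ and $S=\bigl|\sum\e(v_i)\bigr|^2-9=-9$. The determinant is $-72s^2+O(s^3)\neq0$.

\subsection{The case of index 4}

We take $j=6$ and vary $v$. Realize $E_8$ as the set of vectors in $\ZZ^8\cup(\ZZ+\frac12)^8$ with even coordinate sum, and choose
\begin{gather*}
\alpha_1=\epsilon_1-\epsilon_2,\quad\alpha_3=\epsilon_2-\epsilon_3,\quad\alpha_4=\epsilon_3-\epsilon_4,\quad\alpha_2=\epsilon_4-\epsilon_5,\quad\alpha_5=\epsilon_4+\epsilon_5,\\
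\alpha_6=-\tfrac12(1,\dots,1),\quad\alpha_8=\epsilon_6-\epsilon_7,\quad\alpha_0=\epsilon_7-\epsilon_8,\quad\alpha_7=\epsilon_7+\epsilon_8 .
\end{gather*}
Then $w=(0,0,0,0,0;-2,-2,2)$, and $v=(y+\frac12,y,\frac12,\frac14,0;\frac12,\frac14,0)$ is $4$-admissible for every real $y$. With $\kappa=2\cos2\pi y$, the numbers $\kappa_i=\chi(\epsilon_i)+\chi(-\epsilon_i)$ are
$$
(-\kappa,\kappa,-2,0,2;\,-2,0,2).
$$

The roots of $Q_6$ are the $\pm\epsilon_i\pm\epsilon_k$ with $i\neq k$ in the same block. The $\kappa_i$ of each block add up to zero, so the sum of $\chi$ over these roots is $-\frac12\sum\kappa_i^2=-\kappa^2-8$.

The terms with $D=0$ require $w+x\in2E_8$. For $x^2\leq4$ this means $x=\pm2\epsilon_i$, and these vectors lie in $Q_6$. In particular $a_0=a_1=0$ for both $A_4$ and $B_4$, by (i). The sum of $\chi(2\epsilon_i)+\chi(-2\epsilon_i)=\kappa_i^2-2$ is $2\kappa^2-2$ over the first block and $2$ over the second. The sign $(-1)^{(w+x)^2/8}$ is $+1$ on the first block and $-1$ on the second. Using (ii), we obtain
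\begin{align*}
a_2(A_4)&=(2\kappa^2-2)+2=2\kappa^2,\\
a_2(B_4)&=(-\kappa^2-8)+(2\kappa^2-2)-2=\kappa^2-12 .
\end{align*}
For $y=\frac14$ and $y=0$ these pairs are $(0,-12)$ and $(8,-8)$. The determinant is $96s^4+O(s^5)\neq0$.

\subsection{The case of index 5}

For $j=5$ we have $w^2=20$, so $L_5(A_5)=1+O(s)\neq0$.

\subsection{The case of index 6}

For $j=4$ we have $w^2=30$. By (i) and Table \ref{tab},
\begin{equation}\label{eq:six}
a_3(B_6)=12\sum_{x^2=2}(1+8\delta_2)\chi(x)+\sum_{x^2=6}(1+8\delta_2)(1-81\delta_3)\chi(x),
\end{equation}
where $\delta_p=\delta_p(w+x)$ and $x\in Q_4=\sA_5\oplus\sA_2\oplus\sA_1$. In the coordinates of these three chains, $v=(\rho_6;\rho_3;\rho_2)$ and
$$
w=(-5,1,1,1,1,1;\,0,0,0;\,0,0),\qquad -6\alpha_4=(1,1,1,1,1,-5;\,2,2,-4;\,3,-3).
$$

We first sum $\chi$ over all vectors of a given norm, by a classical identity of Macdonald type (cf.\ \cite{Ma}). In Jacobi's triple product
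$$
\sum_{n\in\ZZ}X^{n^2/2}Y^n=\prod_{n\geq1}(1-X^n)(1+X^{n-1/2}Y)(1+X^{n-1/2}Y^{-1})
$$
replace $Y$ by $\e(y)Y$, and multiply over the $h$ coordinates $y$ of $\rho_h$. Since $\prod_y(1+\e(\pm y)Z)=1+Z^h$, the right side becomes the triple product at $(X^h,Y^h)$ times $\prod_n(1-X^n)^h/(1-X^{hn})$. The constant terms in $Y$ give
$$
\sum_{x\in\sA_{h-1}}\e((x,\rho_h))X^{x^2/2}=\prod_{n\geq1}\frac{(1-X^n)^h}{1-X^{hn}} .
$$
Taking $h=6,3,2$, we find modulo $X^4$
$$
\sum_{x\in Q_4}\chi(x)X^{x^2/2}\equiv(1-X)^{11}(1-X^2)^{10}(1-X^3)^{10}\equiv1-11X+45X^2-65X^3 .
$$

Next we list the $x$ of norm at most $6$ with $\delta_p=1$, for $p=2,3$. The group $E_8/Q_4$ is cyclic of order $6$, generated by $\alpha_4$, so $Q_4\cap pE_8=pQ_4+6\ZZ\alpha_4$. Thus $\delta_p=1$ exactly when $x\equiv-w+6k\alpha_4\pmod p$ coordinatewise for some $k$. Modulo $p$ these vectors are constant on each of the three blocks. The patterns are $(0;0;1)$ and $(1;0;0)$ for $p=2$, and $(0;2;0)$, $(2;0;0)$ and $(1;1;0)$ for $p=3$. The last two force $x^2>6$. The other three give the following disjoint sets.
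\begin{itemize}
\item $\delta_2=1$, norm $2$: the vectors $\pm\alpha_2$. The sum of $\chi$ is $-2$.
\item $\delta_2=1$, norm $6$: the permutations of $(1,1,1,-1,-1,-1)$ in $\sA_5$. The sum of $\chi$ is the coefficient of $Z^3$ in $\prod_y(1+\e(2y)Z)=(1-Z^3)^2$, where $y$ runs over the coordinates of $\rho_6$. It equals $-2$.
\item $\delta_3=1$, norm $6$: the three permutations of $(2,-1,-1)$ in $\sA_2$. Each has $\chi=1$.
\end{itemize}
Therefore \eqref{eq:six} reads
$$
a_3(B_6)=12(-11-8\cdot2)+(-65-8\cdot2-81\cdot3)=-648\neq0 .
$$
This completes the proof of Proposition \ref{prop:key}, and with it the proof of Theorem \ref{th:intro}. \qed

\begin{remark}
The last number can be compared with the calculation that it replaces. By \cite[\S 2.3]{Sa4}, Sakai's $B_6$ equals $-\frac9{40}\Delta^3b_6$ modulo products, where the Seiberg--Witten coefficient $b_6$ has $-4\orb(w_4)$ in its $q^0$-term. Since $L_4(q^3\Theta_4)=s^3+O(s^4)$, this predicts $a_3=(-720)(-\frac9{40})(-4)=-648$ in our normalization.
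\end{remark}

\end{document}
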